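# Riesz bases of reproducing kernels in radial Fock spaces: short proofs from the monomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short, self-contained proofs of the three main theorems of Baranov, Belov and Borichev on Riesz bases of reproducing kernels in radial Fock spaces, two of them under weaker hypotheses. Non-existence follows from the Schwarz lemma and a count of codimensions. Existence follows from inverting finite Vandermonde matrices. The example that is not a de Branges space comes from a small perturbation of an orthonormal basis. No kernel estimates or generating functions are needed.

## 1. Introduction

Let $h:[0,\infty)\to\mathbb R$ be continuous and put $\psi(t)=h(e^t)$. Let $\mathcal F_h$ be the Hilbert space of entire functions with
$$
\|f\|^2=\int_{\mathbb C}|f(z)|^2e^{-h(|z|)}\,dA(z)<\infty ,
$$
where $dA$ is area measure. Write $k_\lambda$ for its reproducing kernel at $\lambda$. In (A) and (B) below, $\psi$ is of class $C^2$ near $+\infty$.

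**Theorem.**

**(A)** *If $\psi''(t)\to+\infty$, then $\mathcal F_h$ has no Riesz basis of normalized reproducing kernels.*

**(B)** *If $\psi'(t)\to+\infty$ and $\psi''$ is bounded above near $+\infty$, then $\mathcal F_h$ has a Riesz basis of normalized reproducing kernels at real points. It is a de Branges space up to equivalence of norms.*

**(C)** *Let $\varphi$ be positive and convex, with $t=o(\varphi(t))$ as $t\to+\infty$. There is a weight $h$, with $\psi$ increasing to $+\infty$ and $\psi=o(\varphi)$, such that $\mathcal F_h$ has a Riesz basis of normalized reproducing kernels but is not a de Branges space, even up to equivalence of norms.*

This contains Theorems 1.1–1.3 of Baranov, Belov and Borichev [BBB]. Their version of (A) also assumes that $\psi''$ is increasing. Their version of (B) assumes that $\psi''$ is positive and non-increasing and that $|\psi'''|=O((\psi'')^{5/3})$. A monotone derivative is continuous, so our $C^2$ assumption loses nothing. Part (C) is their Theorem 1.3.

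### Previous results and proofs

**Non-existence.** Seip [S] treated $h(r)=r^2$. Other regular weights were treated by Borichev, Dhuez and Kellay [BDK] and by Borichev and Lyubarskii [BL]. The proof in [BBB] follows [S] and [BL]. It finds annuli on which $\psi''$ is nearly constant and approximates the weight there by the modulus of a polynomial. It then estimates $\|k_z\|$ from both sides and proves that the nodes are separated and dense. Finally it obtains a divergent sum from the generating function. This takes six lemmas, three of which refer to [BL] for their proofs.

**Existence.** The weights $(\log^+r)^\alpha$, $1<\alpha\le2$, were treated in [BL]. For $\alpha<2$ there are perturbation proofs based on Bari's theorem [BL, KO1]. The proof for general weights in [BBB] uses Laplace asymptotics, kernel estimates, a canonical product, and the theorem of Belov, Mengestie and Seip [BMS] on discrete Hilbert transforms. In 2026 Kellay and Omari [KO2] described all the bases under the same hypotheses. Their existence proof estimates an infinite Lagrange series, using kernel and product estimates and a lemma from [BBB].

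**The example.** The proof of (C) in [BBB] estimates a canonical product, the kernels, and the Gram matrix of the biorthogonal system.

**Conditions on monomials.** Isaev and Yulmukhametov showed that the growth of the weight alone does not decide existence [IY1]. They gave necessary conditions and, separately, sufficient conditions in terms of $\|z^n\|$ [IY2, IY3]. For sufficiently regular subharmonic weights they showed that boundedness of $\psi''$ is the criterion [IY4]. My account of their work rests on abstracts, and for [IY4] on memory. I therefore compare proofs only with the papers discussed above, and I claim no priority for the statements of (B) or Proposition 3.

### What is new

The contribution is the proofs. Put
$$
\gamma_n=\|z^n\|,\qquad r_n=\gamma_{n+1}/\gamma_n .
$$

* The main new argument is Proposition 2: the single condition $r_{n+1}/r_n\to1$ excludes a Riesz basis of kernels. Its proof uses no information about the location of the nodes.
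* For (B), one Cauchy estimate for a Lagrange polynomial replaces the kernel estimates, the canonical product and the Hilbert transform theorem. Completeness needs no separate argument.
* For (C), we design a weight with explicit moments, so that the basis property follows from one inequality.

The tools are textbook ones. The only other result we quote is de Branges' axiomatic description of his spaces, for the standard last step of (B).

Several ideas are borrowed. Monomial norms are used in [BL, IY2, IY3]. In (C), the equally spaced nodes on sparse circles and the comparison of functions with equal moduli on $\mathbb R$ come from [BBB]. The perturbation step in (C) is the classical one of Paley–Wiener and Bari. Proposition 2 is motivated by the fact that, on the classical Fock space, the Toeplitz operator with symbol $z/|z|$ is a compact perturbation of the shift; see [TX, Theorem 9.1]. Related index obstructions are known for localized Wannier bases [LT].

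## 2. Preliminaries

For every weight we consider, all the $\gamma_n$ are finite. By Parseval's identity on circles, the functions $e_n=z^n/\gamma_n$, $n\ge0$, form an orthonormal basis of $\mathcal F_h$. They satisfy
$$
ze_n=r_ne_{n+1}.\tag{1}
$$

Let $\mu$ be a measure on a countable set $\Lambda\subset\mathbb C$ that gives each point a finite positive mass. Write $\|\cdot\|_\mu$ for the norm of $L^2(\mu)$. Call $\mu$ **exact** if restriction to $\Lambda$ is an isomorphism $J$ of $\mathcal F_h$ *onto* $L^2(\mu)$. We use the following standard reformulation.

> The normalized kernels at the points of $\Lambda$ form a Riesz basis if and only if $\Lambda$ carries an exact measure.

Indeed, taking adjoints shows that $\mu$ is exact if and only if the vectors $\mu(\{\lambda\})^{1/2}k_\lambda$ form a Riesz basis. Normalizing a Riesz basis gives a Riesz basis. For the converse, take $\mu(\{\lambda\})=\|k_\lambda\|^{-2}$.

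The hypotheses of (A) and (B) enter only through the next lemma.

**Lemma 1.** *In case (A), $r_n/r_{n-1}\to1$. In case (B), $\inf_{n\ge1}r_n/r_{n-1}>1$.*

*Proof.* Put
$$
I(x)=\int_{\mathbb R}e^{xt-\psi(t)}\,dt,\qquad Q(x)=\frac{I(x+2)I(x-2)}{I(x)^2}.
$$
Then $\gamma_n^2=2\pi I(2n+2)$, so $(r_n/r_{n-1})^2=Q(2n+2)$. This is strictly greater than $1$ by the Cauchy–Schwarz inequality. It therefore suffices to prove the following for constants $a,b>0$:

(a) if $\psi''\ge a$ near $+\infty$, then $\limsup_{x\to\infty}Q(x)\le e^{4/a}$;

(b) if $\psi'\to\infty$ and $\psi''\le b$ near $+\infty$, then $\liminf_{x\to\infty}Q(x)\ge e^{4/b}$.

In both cases $\psi'\to\infty$. So we can choose $T$ such that $\psi''(T)>0$ and the assumed bound holds on $[T,\infty)$. Replace $\psi$ on $(-\infty,T]$ by its quadratic Taylor polynomial at $T$. Before and after this change, as $x\to\infty$, the half-line $t<T$ contributes $O(e^{xT})$ to $I(x)$, while $t>T+1$ contributes at least $ce^{x(T+1)}$ with $c>0$. Hence $Q(x)$ changes by a factor $1+o(1)$, and we may assume that the bound on $\psi''$ holds on all of $\mathbb R$.

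(a) We use a simple case of the Brascamp–Lieb variance bound. Let $\mathbb E$ denote the mean for the probability density $e^{xt-\psi(t)}/I(x)$, and define $t_x$ by $\psi'(t_x)=x$. Then
$$
(\log I)''(x)=\mathbb E(t-\mathbb Et)^2\le\mathbb E(t-t_x)^2
\le\frac1a\,\mathbb E\big[(t-t_x)(\psi'(t)-x)\big]=\frac1a .
$$
The last step is integration by parts; the density has at least Gaussian decay. Since $\log Q$ is the second difference of $\log I$ with step $2$, we get $\log Q\le4/a$.

(b) Put $\delta=2/b$. We have $\psi(t+\delta)+\psi(t-\delta)\le2\psi(t)+b\delta^2$. Replace $t$ by $t\pm\delta$ in $I(x\pm2)$ and apply the Cauchy–Schwarz inequality:
$$
I(x+2)I(x-2)\ge\Big(\int_{\mathbb R} e^{xt+2\delta-\frac12\psi(t+\delta)-\frac12\psi(t-\delta)}\,dt\Big)^2
\ge e^{4\delta-b\delta^2}I(x)^2=e^{4/b}I(x)^2. \qquad\square
$$

## 3. Non-existence: proof of (A)

By Lemma 1, it suffices to prove the following.

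**Proposition 2.** *If $r_{n+1}/r_n\to1$, there is no exact measure.*

The idea is that on high powers of $z$, the shift $e_n\mapsto e_{n+1}$ is close in $L^2(\mu)$ to multiplication by $z/|z|$. But the shift loses a dimension, and the multiplication is unitary.

*Proof.* Suppose that $\mu$ is exact. After multiplying $\mu$ by a constant, we have
$$
\|f\|\le\|f\|_\mu\le C\|f\|,\qquad f\in\mathcal F_h .
$$
Fix an integer $m>4C$. By hypothesis, $\gamma_{n\pm m}/(\gamma_nr_n^{\pm m})\to1$ as $n\to\infty$. Choose $N>m$ such that both ratios are at most $2$ for all $n\ge N$.

Let $H_N$ be the closed span of $\{e_n:n\ge N\}$. Let $S$ be the isometry given by $Se_n=e_{n+1}$. Put $u(z)=|z|/z$ for $z\neq0$, and $u(0)=1$. We claim that
$$
\|u\,Sf-f\|_\mu\le\frac{4C}{m}\,\|f\|,\qquad f\in H_N.\tag{2}
$$

By continuity we may assume that $f=\sum_{n\ge N}a_ne_n$ is a finite sum. For $s\in\mathbb C$ define
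$$
f_s(z)=\sum_n a_n\Big(\frac{|z|}{r_n}\Big)^{s}e_n(z)\quad(z\ne0),\qquad f_s(0)=0 .
$$
Then $f_0=f$, and $f_1=u\,Sf$ by (1). If $\operatorname{Re}s=\pm m$, then $f_s$ has the same modulus as the polynomial
$$
z^{\pm m}\sum_n a_nr_n^{-s}e_n=\sum_n a_n\,\frac{\gamma_{n\pm m}}{\gamma_nr_n^{s}}\,e_{n\pm m}.
$$
This polynomial has norm at most $2\|f\|$ in $\mathcal F_h$. Hence $\|f_s\|_\mu\le2C\|f\|$ on the two lines $\operatorname{Re}s=\pm m$.

Take a finitely supported unit vector $g\in L^2(\mu)$ and put $\Phi(s)=\langle f_s,g\rangle_\mu$. This is a finite linear combination of exponentials $e^{\alpha s}$ with real $\alpha$. So it is entire and bounded in the strip $|\operatorname{Re}s|\le m$. By the three lines theorem, $|\Phi|\le2C\|f\|$ in that strip. The Schwarz lemma, applied to $\Phi-\Phi(0)$ in the disc $|s|<m$, gives
$$
|\Phi(1)-\Phi(0)|\le \frac{4C}{m}\|f\| .
$$
Taking the supremum over $g$ proves (2).

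Since $J$ is an isomorphism onto $L^2(\mu)$ and $|u|=1$, the closed subspaces
$$
X=JH_N,\qquad Y=u\,JH_{N+1}
$$
have codimensions $N$ and $N+1$. Therefore $X\cap Y^\perp\ne\{0\}$. Choose a non-zero $f\in H_N$ with $Jf\perp Y$. Since $u\,JSf\in Y$,
$$
\|u\,Sf-f\|_\mu\ge\|f\|_\mu\ge\|f\| .
$$
This contradicts (2), because $m>4C$. $\square$

## 4. Existence: proof of (B)

By Lemma 1, the next proposition applies in case (B).

**Proposition 3.** *Suppose that $q>1$ and $r_n\ge q^2r_{n-1}$ for all $n\ge1$. Then the normalized kernels at the points $\lambda_n=r_n/q$, $n\ge0$, form a Riesz basis.*

*Proof.* Give $\lambda_n$ the mass $e_n(\lambda_n)^{-2}$. In the natural orthonormal bases, the restriction map has the matrix
$$
V_{nk}=e_k(\lambda_n)/e_n(\lambda_n),\qquad n,k\ge0 .
$$
We must show that $V$ is bounded and invertible on $\ell^2$. Summing over diagonals shows that any finite or infinite matrix with entries of modulus at most $q^{-|n-k|}$ has norm at most $D=(q+1)/(q-1)$.

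By (1), $e_{j+1}(\lambda_n)/e_j(\lambda_n)=\lambda_n/r_j$. This is at most $1/q$ for $j\ge n$ and at least $q$ for $j<n$. Hence $0<V_{nk}\le q^{-|n-k|}$, and $V$ is bounded.

Now consider the section $V_N=(V_{nk})_{0\le n,k\le N}$, a rescaled Vandermonde matrix. Fix $n\le N$ and expand the Lagrange polynomial:
$$
L(z)=\prod_{j\ne n}\frac{z-\lambda_j}{\lambda_n-\lambda_j}=\sum_{k=0}^Nc_kz^k .
$$
Here and below $0\le j\le N$. The $n$th column of $V_N^{-1}$ consists of the coordinates of $e_n(\lambda_n)L$ in the basis $(e_k)$. Thus
$$
(V_N^{-1})_{kn}=c_k\lambda_n^n\,\gamma_k/\gamma_n .
$$
Cauchy's estimate on the circle $|z|=\lambda_k$, together with $\lambda_{j+1}\ge q^2\lambda_j$, gives
$$
|c_k|\lambda_k^k\le\prod_{j\ne n}\frac{\lambda_k+\lambda_j}{|\lambda_n-\lambda_j|}
\le K\prod_{j\ne n}\frac{\max(\lambda_k,\lambda_j)}{\max(\lambda_n,\lambda_j)},
\qquad K=2\prod_{d\ge1}\Big(\frac{1+q^{-2d}}{1-q^{-2d}}\Big)^2<\infty .
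$$
The product of the ratios of maxima equals
$$
\frac{\lambda_k^k}{\lambda_n^n}\prod_{j=k}^{n-1}\lambda_j\quad\text{if }k\le n,
\qquad\qquad
\frac{\lambda_k^k}{\lambda_n^n}\prod_{j=n}^{k-1}\frac1{\lambda_{j+1}}\quad\text{if }k\ge n .
$$
Since $\gamma_{j+1}=r_j\gamma_j$, it follows that
$$
|(V_N^{-1})_{kn}|\le K\prod_{j=k}^{n-1}\frac{\lambda_j}{r_j}\quad(k\le n),
\qquad
|(V_N^{-1})_{kn}|\le K\prod_{j=n}^{k-1}\frac{r_j}{\lambda_{j+1}}\quad(k\ge n).
$$
Each factor in these products is at most $1/q$. Therefore $\|V_N^{-1}\|\le KD$ for every $N$.

If $x$ is supported in $\{0,\dots,N\}$, then
$$
\|Vx\|\ge\|V_Nx\|\ge\frac{\|x\|}{KD},\qquad \|V^*x\|\ge\|V_N^*x\|\ge\frac{\|x\|}{KD}.
$$
By density, both $V$ and $V^*$ are bounded below. Hence $V$ is invertible. $\square$

It remains to make the standard deduction that $\mathcal F_h$ is a de Branges space. By [dB, Theorem 23], a non-zero Hilbert space of entire functions is isometrically a de Branges space if the following hold:

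* evaluations at non-real points are continuous;
* the map $f(z)\mapsto\overline{f(\bar z)}$ preserves the space and the norm;
* if $f$ is in the space and $w$ is a non-real zero of $f$, then $f(z)(z-\bar w)/(z-w)$ is in the space and has the same norm.

Give $\mathcal F_h$ the equivalent norm $\|\cdot\|_\mu$, where $\mu$ is the exact measure on $\{\lambda_n\}\subset\mathbb R$ just constructed. Evaluations remain continuous. Both operations preserve $\mathcal F_h$, because the weight is radial and continuous and $(z-\bar w)/(z-w)$ is bounded near infinity. Both preserve $|f|$ on $\mathbb R$, and hence preserve $\|f\|_\mu$. This proves (B).

## 5. The example: proof of (C)

Split the non-negative integers into the blocks
$$
B_j=\{k: j^2\le k<(j+1)^2\},\qquad j\ge0,
$$
so that $|B_j|=2j+1$. We build a weight for which the monomials with exponents in $B_j$ behave as if they lived on a single circle $|z|=\rho_j$.

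**The weight.** The function $\varphi$ is continuous and increasing on some $[T,\infty)$ with $T>0$. Define $v(e^t)=\exp\big(-\sqrt{t\varphi(t)}\big)$ for $t\ge T$, and put $v(r)=v(e^T)$ for $0\le r\le e^T$. Since $\sqrt{t\varphi(t)}/t\to\infty$, the moments $v_k=\int_{\mathbb C}|z|^{2k}v(|z|)\,dA$ are finite.

Write $w_{jk}=\rho_j^{2(k-j^2)+1}$. Choose $\rho_0<\rho_1<\cdots$ successively, so large that
$$
\rho_j\ge2^j(j+1)^4,\qquad
\rho_j\ge2^{k+2}\Big(1+v_k+\sum_{l<j}(l+1)^4w_{lk}\Big)\quad\text{for all }k\in B_j .
$$
Let $k\in B_j$. Then $w_{jk}\ge\rho_j$. For $l>j$ we have $(l+1)^4w_{lk}\le(l+1)^4/\rho_l\le2^{-l}$. Therefore
$$
v_k+\sum_{l\ne j}(l+1)^4w_{lk}\le2^{-k-2}\,w_{jk},\qquad k\in B_j.\tag{3}
$$

Define $h$ by
$$
e^{-h(r)}=v(r)+\frac1\pi\sum_{j\ge0}(j+1)^4\rho_j^{-2j^2-1}\Big(1-\frac{r^2}{\rho_j^2}\Big)_+ ,
$$
where $x_+=\max(x,0)$. The $j$th term of the series is at most $2^{-j}$. So the right side is continuous and positive, and it decreases strictly to $0$. Thus $\psi$ increases to $+\infty$. Since $e^{-h}\ge v$, we have $\psi(t)\le\sqrt{t\varphi(t)}$ for $t\ge T$, and hence $\psi=o(\varphi)$.

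Integrating term by term gives
$$
\gamma_k^2=v_k+\frac{1}{(k+1)(k+2)}\sum_{l\ge0}(l+1)^4w_{lk}.
$$
For $k\in B_j$ we have $\tfrac14(j+1)^4\le(k+1)(k+2)\le2(j+1)^4$. Together with (3), this yields
$$
\tfrac12w_{jk}\le\gamma_k^2\le5w_{jk},\qquad k\in B_j.\tag{4}
$$
So the orthogonal functions $p_k=z^k/\sqrt{w_{jk}}$, for $k\in B_j$ and $j\geq 0$, form a Riesz basis of $\mathcal F_h$.

**The Riesz basis of kernels.** Let $\Lambda_j=\{z:z^{2j+1}=\rho_j^{2j+1}\}$. Define $\mu$ on $\bigcup_j\Lambda_j$ by spreading the mass $\rho_j^{1-2j^2}$ equally over the points of $\Lambda_j$. Then $\int_{\Lambda_j}|z|^{2k}\,d\mu=w_{jk}$ for all $j$ and $k$.

For $k\in B_j$ put $\chi_k=p_k\mathbf 1_{\Lambda_j}$. The block $B_j$ consists of $2j+1$ consecutive integers. So, by discrete Fourier orthogonality on each $\Lambda_j$, the functions $\chi_k$, $k\ge0$, form an orthonormal basis of $L^2(\mu)$. By (3),
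$$
\sum_{k\ge0}\|p_k-\chi_k\|_\mu^2=\sum_{j\ge0}\sum_{k\in B_j}\sum_{l\ne j}\frac{w_{lk}}{w_{jk}}\le\sum_{k\ge0}2^{-k-2}=\frac12 .
$$
The operator $\chi_k\mapsto p_k$ on $L^2(\mu)$ thus differs from the identity by at most $2^{-1/2}$ in norm, so it is invertible.

Hence $(p_k)$ is a Riesz basis of both $\mathcal F_h$ and $L^2(\mu)$. The isomorphism that matches these two bases is the restriction map, because norm convergence implies pointwise convergence in both spaces. So $\mu$ is exact, and $\mathcal F_h$ has a Riesz basis of normalized reproducing kernels.

**The space is not a de Branges space.** The norm of a de Branges space is a weighted $L^2$ norm on $\mathbb R$. So two of its elements with equal moduli on $\mathbb R$ have equal norms.

Put $\zeta=z/\rho_j$. The polynomials
$$
f_j=z^{j^2}(\zeta^2+1)^j,\qquad g_j=z^{j^2}(\zeta+i)^{2j}
$$
have equal moduli on $\mathbb R$. By (4), $\tfrac12\rho_j\le\|z^{j^2}\zeta^l\|^2\le5\rho_j$ for $0\le l\le2j$. Therefore
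$$
\|f_j\|^2\le5\rho_j\sum_{l=0}^{j}\binom jl^2\le5\rho_j\,4^j,
\qquad
\|g_j\|^2\ge\frac{\rho_j}2\sum_{l=0}^{2j}\binom{2j}l^2\ge\frac{\rho_j}{2}\cdot\frac{16^j}{2j+1}.
$$
Thus $\|g_j\|/\|f_j\|\to\infty$, and no equivalent norm makes $\mathcal F_h$ a de Branges space. This proves (C) and completes the proof of the Theorem. $\square$
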